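\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\nt}{\|\vartheta\|}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A short proof of de Jong's formulas]{A short proof of de Jong's formulas for hyperelliptic Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of de Jong's product formula for the Arakelov--Green function at the Weierstrass points of a hyperelliptic Riemann surface. The same computation gives his closed formula for Faltings' delta-invariant. We evaluate the equation defining the delta-invariant at two configurations of points. No sigma functions, Schur polynomials or moduli spaces are needed. We also correct and prove a formula that de Jong guessed for a single pair of Weierstrass points.
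\end{abstract}

\maketitle

\section{The results}

Let $X$ be a hyperelliptic Riemann surface of genus $g\ge2$, and put
\[ n=\binom{2g}{g+1},\qquad w=\frac{g(g-1)}2,\qquad v=\frac{g(g+1)}2 . \]
The letter $V$ always runs over the $2g+2$ Weierstrass points, each taken once. Each has weight $w$, and $(2g+2)w=(2g-2)v=g^3-g$.

Let $\omega_1,\dots,\omega_g$ be an orthonormal basis of holomorphic differentials for the inner product $\frac i2\int_X\omega\wedge\overline{\omega'}$, and let $\mu=\frac i{2g}\sum\omega_k\wedge\overline{\omega_k}$. The Arakelov--Green function $G$ of \cite{Ar} is symmetric and satisfies
\[ \partial_P\bar\partial_P\log G(P,Q)^2=2\pi i\,\mu(P)\quad(P\ne Q),\qquad \int_X\log G(P,Q)\,\mu(P)=0 . \]
For a local coordinate $z$, the quotient $|z(P)-z(Q)|/G(P,Q)$ extends smoothly and positively across the diagonal. Its value there is the Arakelov norm $\|dz\|(P)$. For a period matrix $\tau$ with $Y=\im\tau$, put
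\[ \nt(u)=(\det Y)^{1/4}\exp\bigl(-\pi\,{}^t(\im u)Y^{-1}(\im u)\bigr)\,|\vartheta(u;\tau)| . \]
As in \cite{Fa}, we regard $\nt$ as a function on $\operatorname{Pic}_{g-1}(X)$ vanishing on the effective classes.

De Jong \cite{dJ1,dJ2} defines invariants $S$ and $T$ of $X$, and a function $G'$, by
\begin{gather*}
\log S=-\int_X\log\nt(gP-Q)\,\mu(P),\qquad G'=S^{-1/g^3}G,\\
T=\|F_z\|(P)^{-(g+1)}\;|\Wr_z(P)|^2\;\prod_V\nt(gP-V)^{w(g-1)/g^3}.
\end{gather*}
In the last formula $P$ is any non-Weierstrass point, $z$ is any local coordinate at $P$, and
\[ \|F_z\|(P)=\lim_{Q\to P}\frac{\nt(gP-Q)}{|z(P)-z(Q)|^g},\qquad
\Wr_z=\det\Bigl(\frac1{(k-1)!}\frac{d^{k-1}}{dz^{k-1}}\frac{\omega_l}{dz}\Bigr)_{k,l}. \]
Finally, $\delta$ is Faltings' invariant, $\|\varphi_g\|$ is the Petersson norm of the modular discriminant, and $\|\Delta_g\|=2^{-(4g+4)n}\|\varphi_g\|$. We recall the definitions of $\delta$ and $\|\varphi_g\|$ in Section~2.

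\begin{theorem}[{\cite[Theorem 1.4]{dJ1}}]\label{main}
For a Weierstrass point $W$, the product $\prod_{V\ne W}G'(W,V)$ is independent of $W$, and
\[ \prod_{V\ne W}G'(W,V)^{(g-1)^2}=2^{(g-1)^2}\,\pi^{2g+2}\,T^{\frac{g+1}g}\,\|\varphi_g\|^{\frac1{2n}} . \]
\end{theorem}

We prove this by evaluating the two sides separately.

\begin{theorem}\label{closed}
Put $d=\|\Delta_g\|^{1/(8ng^2)}$. Then
\begin{enumerate}
\item[(a)] $\prod_{V\ne W}G'(W,V)=2d$ for every Weierstrass point $W$;
\item[(b)] $T=(2\pi)^{-2g}\,d^{-g(3g-1)}$;
\item[(c)] $e^{\delta/4}=(2\pi)^{-2g}\,S^{-(g-1)/g^2}\,d^{-g(3g-1)}$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) are Theorem~1.6 and Corollary~1.7 of \cite{dJ1}. Given (b), part (a) is equivalent to Theorem~\ref{main}.

\subsection*{Previous proofs}
Formulas of this kind are due to Faltings \cite{Fa} in genus one, to Bost \cite{Bo} in genus two, and to de Jong in general.

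De Jong proves Theorem~\ref{main} by starting from his formula for $G$ in \cite{dJ2} and letting $P$ tend to $W$. There the theta function and the Wronskian vanish to high order, and the difficulty is to find their leading coefficients. For this he uses Klein's sigma function, a characterisation of its rational limit as a Schur polynomial, identities for symmetric functions, a constant computed by Baker, Thomae's formula, and Lockhart's discriminant formula.

To obtain (b) and (c) he needs a second product formula \cite[Theorem 1.5]{dJ1}, which rests on the separate paper \cite{dJ3}. That paper uses hyperelliptic curves over general bases (including residue characteristic~$2$), Deligne pairings, and the norm of the Mumford isomorphism. Later work takes these results as input: \cite{dJ5} quotes Theorem~\ref{main}, and \cite{Wi} quotes (c). I know of no simpler proof in the literature.

\subsection*{What is new}
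The contribution is the proof in Section~3. It computes $T$ at a general point, and at Weierstrass points it uses only \emph{non-zero} values of the theta function. So the problem of leading coefficients never arises. After one rescaling of the equation of $X$, all the invariants are monomials in two positive numbers, and the theorems follow by comparing exponents. The second product formula comes out as well, so this one computation replaces both of the earlier arguments.

No result of de Jong is assumed. The inputs are the classical facts in Section~2. Among them is Thomae's formula for a single theta constant, in the same form as in \cite{dJ1}. It is not needed for (a).

Section~4 settles the guess in \cite[Remark 7.2]{dJ1}. It is false as stated when $g\ge3$, and true with a different exponent. I have not found this correction elsewhere.

Several of the steps have precedents. Comparing Arakelov norms at two Weierstrass points, as in Step~1, goes back to \cite{BMM} and \cite[\S6]{dJ3}; see also \cite[Proposition 5.1]{dJ4} and \cite[Theorem A]{dJ5} for versions of \eqref{b}. Step~2 is an explicit hyperelliptic form of the arguments of \cite{dJ2}. Evaluating a theta identity at branch points, as in Step~3, is familiar from proofs of Thomae's formula.

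\section{Classical facts}

\subsection*{Admissible metrics}
Let $s\neq0$ be a meromorphic section, with divisor $\sum m_RR$, of a hermitian line bundle on $X$ whose curvature is a constant multiple of $\mu$. Then
\begin{equation}\label{adm}
\|s\|(P)=\mathrm{const}\cdot\prod_RG(P,R)^{m_R},
\end{equation}
because the logarithm of the quotient is harmonic on $X$. This applies to meromorphic functions, and to differentials with the Arakelov norm \cite{Ar}. It also applies to $P\mapsto\nt(E\pm P)$, for a fixed divisor $E$, when this function is not identically zero; here the curvature is $g\mu$.

\subsection*{The definition of $\delta$}
Faltings \cite[p.~402]{Fa} defines $\delta$ by the equation
\begin{equation}\label{falt}
\nt(P_1+\dots+P_g-Q)=e^{-\delta/8}\,\frac{\|\det\omega_k(P_l)\|}{\prod_{i<j}G(P_i,P_j)}\,\prod_iG(P_i,Q),
\end{equation}
valid for distinct $P_1,\dots,P_g$ and any $Q$. We recall why such a constant exists. Take the points in general position. By Riemann's theorem, both sides have divisor $\sum P_i$ as functions of $Q$. As functions of $P_1$ both have divisor $Q+E$, where $E$ is effective and $E+P_2+\dots+P_g$ is canonical. By \eqref{adm} and symmetry, their quotient is constant in each variable. The remaining cases follow by continuity.

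\subsection*{Theta constants}
Given a Weierstrass point $W$, write $X$ as
\[ y^2=f(x)=\prod_{i=1}^{2g+1}(x-a_i),\qquad W=\infty,\quad W_i=(a_i,0). \]
The letter $I$ always denotes a $g$-element subset of $\{1,\dots,2g+1\}$. Put
\[ \theta_I=\nt\Bigl(\sum_{i\in I}W_i-W\Bigr),\qquad
R_I=\prod_{i\in I,\ j\notin I}|a_i-a_j|,\qquad
D=\prod_{i<j}|a_i-a_j|^2 . \]
The classes $\sum_{i\in I}W_i-W$ are exactly the theta characteristics without sections, each occurring once. In the standard homology basis and notation of \cite[IIIa, \S\S5--6]{Mu}, with $U=\{1,3,\dots,2g+1\}$, one has $\theta_I=(\det Y)^{1/4}|\vartheta[\eta_{I^c\circ U}](0;\tau)|$. So the definition of $\|\varphi_g\|$ in \cite[\S2]{dJ1} reads
\[ \|\varphi_g\|=\prod_I\theta_I^8 . \]
This number depends only on $X$.

Let $\alpha=dx/2y$, and let $N>0$ be the square root of the Gram determinant of the basis $\alpha,x\alpha,\dots,x^{g-1}\alpha$. If $\Omega$ is the matrix of $A$-periods of this basis, the bilinear relations give $N^2=|\det\Omega|^2\det Y$. Thomae's formula \cite[IIIa, \S8]{Mu} gives $|\vartheta(0;\tau)|^8=\pi^{-4g}|\det\Omega|^4DR_{I_0}^{-2}$, where $I_0=\{2,4,\dots,2g\}$. Equivalently,
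\begin{equation}\label{thomae}
\theta_{I_0}^8=\pi^{-4g}N^4D\,R_{I_0}^{-2}.
\end{equation}

\section{The proof}

Fix $W$ and put $h(P)=G(P,W)$. Since $x$ has a double pole at $W$, the function $|x|h^2$ has a finite positive limit there. Replacing $(x,y)$ by $(\lambda^2x,\lambda^{2g+1}y)$ keeps $f$ monic, so we may assume that
\[ |x|\,h^2\to1\quad\text{at }W . \]
Put $b_i=G(W,W_i)$. We shall express everything in terms of the two numbers
\[ \beta=\tfrac12\prod_{i=1}^{2g+1}b_i,\qquad C=e^{-\delta/8}/N . \]

\subsection*{Step 1: the Green function}
The divisors of $x-a_i$ and $\alpha$ are $2W_i-2W$ and $(2g-2)W$. By \eqref{adm}, the identities
\begin{equation}\label{green}
G(\cdot,W_i)=b_i\,|x-a_i|^{1/2}\,h,\qquad \|\alpha\|=h^{2g-2}
\end{equation}
hold up to constant factors. Approaching $W$ shows that both factors are $1$. For the first this is immediate. For the second, take a coordinate $t$ with $x=t^{-2}$. Then $h\sim|t|$, so $\|dt\|(W)=1$, and $\alpha=-dt/(t^3y)$ has norm $\sim|t|^{2g-2}$.

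At $W_i$ take a coordinate $s$ with $s^2=x-a_i$. The first identity gives $\|ds\|(W_i)=b_i^{-2}$. Since $\alpha=s\,ds/y$, the second gives $b_i^{2g-2}=|f'(a_i)|^{-1/2}b_i^{-2}$. Hence
\begin{equation}\label{b}
b_i^{\,g}=|f'(a_i)|^{-1/4},\qquad D=\prod_i|f'(a_i)|=(2\beta)^{-4g}.
\end{equation}

In the basis $x^{k-1}\alpha$, the determinant in \eqref{falt} is a Vandermonde determinant. So for distinct points $P_i\ne W$,
\begin{equation}\label{key}
\nt(P_1+\dots+P_g-Q)=C\prod_{i<j}\frac{|x(P_i)-x(P_j)|}{G(P_i,P_j)}\,\prod_ih(P_i)^{2g-2}G(P_i,Q).
\end{equation}
We now evaluate this identity in two ways.

\subsection*{Step 2: all $P_i$ at one general point}
Let every $P_i$ tend to a non-Weierstrass point $P$. Each of the $w$ quotients in \eqref{key} tends to the value at $P$ of $\|dx\|=|2y|h^{2g-2}$. Therefore
\begin{equation}\label{confl}
\nt(gP-Q)=F(P)\,G(P,Q)^g,\qquad\text{where } F=C\,|2y|^wh^{g^3-g}.
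\end{equation}
By \eqref{green} we have $\prod_VG(\cdot,V)=\beta\,|2y|\,h^{2g+2}$, so $F=C\beta^{-w}\prod_VG(\cdot,V)^w$. Take logarithms in \eqref{confl} and integrate against $\mu(P)$. Every Green function contributes zero, and we get
\begin{equation}\label{S}
S=\beta^w/C,\qquad \prod_VG(\cdot,V)^w=SF .
\end{equation}

Now compute $T$ in the coordinate $z=x$. The Wronskian of $1,x,\dots,x^{g-1}$ is $1$, and dividing these functions by $2y$ divides it by $(2y)^g$. This, \eqref{confl} and \eqref{S} give
\begin{gather*}
|\Wr_x|=\frac{|2y|^{-g}}{N}=\frac{F}{CN}\,\|dx\|^{-v},\qquad \|F_x\|=F\,\|dx\|^{-g},\\
\prod_V\nt(gP-V)^w=F^{g^3-g}(SF)^g=S^gF^{g^3}.
\end{gather*}
In the product defining $T$, the exponent of $F$ is $-(g+1)+2+(g-1)=0$, and that of $\|dx\|$ is $g(g+1)-2v=0$. What remains is
\begin{equation}\label{T}
T=S^{(g-1)/g^2}(CN)^{-2}=S^{(g-1)/g^2}e^{\delta/4}.
\end{equation}

\subsection*{Step 3: the $P_i$ at distinct Weierstrass points}
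In \eqref{key} take the points $W_i$ with $i\in I$, and take $Q=W$. By \eqref{green}, $G(W_i,W_j)=b_ib_j|a_i-a_j|^{1/2}$. So each $b_i$ with $i\in I$ occurs with exponent $-(g-1)+(2g-2)+1=g$, and \eqref{b} gives
\begin{equation}\label{theta}
\theta_I=C\prod_{\substack{i,j\in I\\ i<j}}|a_i-a_j|^{1/2}\,\prod_{i\in I}|f'(a_i)|^{-1/4}=C\,R_I^{-1/4}.
\end{equation}
There are $\binom{2g+1}g=n(2g+1)/g$ sets $I$. Of these, $2\binom{2g-1}{g-1}=n(g+1)/g$ contain exactly one element of a given pair. Hence
\[ \|\varphi_g\|=C^{8n(2g+1)/g}D^{-n(g+1)/g}=C^{8n(2g+1)/g}(2\beta)^{4n(g+1)}, \]
that is,
\begin{equation}\label{d}
d^{g^3}=\|\Delta_g\|^{g/(8n)}=C^{2g+1}\beta^v .
\end{equation}
Comparing \eqref{theta} with \eqref{thomae} gives $C^8=\pi^{-4g}N^4D$, that is,
\begin{equation}\label{N}
N=(2\pi\beta)^gC^2 .
\end{equation}

\subsection*{Step 4: comparing exponents}

\begin{proof}[Proof of Theorem \ref{closed}]
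By \eqref{S}, \eqref{d} and the identity $g^3-(2g+1)w=v$,
\[ \Bigl(\tfrac12\prod_{V\ne W}G'(W,V)\Bigr)^{g^3}=\beta^{g^3}S^{-(2g+1)}=C^{2g+1}\beta^v=d^{g^3}. \]
This is (a). By \eqref{T}, \eqref{N} and \eqref{S},
\[ \bigl((2\pi)^{2g}T\bigr)^{-g^2}=S^{-(g-1)}(C^3\beta^g)^{2g^2}=C^{6g^2+g-1}\beta^{2g^3-(g-1)w}. \]
The last two exponents are $(3g-1)(2g+1)$ and $(3g-1)v$. So by \eqref{d} the right side is $d^{g^3(3g-1)}$. This is (b), and (c) follows from \eqref{T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (a) the product equals $2d$, which is independent of $W$. Since $\|\varphi_g\|^{1/(2n)}=2^{2g+2}d^{4g^2}$, part (b) gives
\[ 2^{(g-1)^2}\pi^{2g+2}\,T^{\frac{g+1}g}\|\varphi_g\|^{\frac1{2n}}
=2^{(g-1)^2}d^{\,4g^2-(g+1)(3g-1)}=(2d)^{(g-1)^2}. \qedhere \]
\end{proof}

\section{Two by-products}

\subsection*{The second product formula}
With $m=\binom{2g+2}g$, Theorem~1.5 of \cite{dJ1} states that
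\[ \prod_{V\ne V'}G'(V,V')^{n(g-1)}=(\pi^{2g}T)^{-(g+2)m}\,\|\varphi_g\|^{-\frac32(g+1)}, \]
where the product is over ordered pairs of Weierstrass points. To deduce it, take $(2g+2)n$-th roots and use $(g+2)m=(2g+2)n(2g+1)/g$. By (a) the left side becomes $(2d)^{g-1}$. By (b) the right side becomes
\[ (\pi^{2g}T)^{-\frac{2g+1}g}\|\varphi_g\|^{-\frac3{4n}}
=2^{4g+2}d^{(3g-1)(2g+1)}\cdot2^{-3g-3}d^{-6g^2}=(2d)^{g-1}. \]

\subsection*{A single pair of Weierstrass points}
For distinct Weierstrass points $W,W'$ put
\[ \Theta(W,W')=\prod_J\nt\Bigl(W-W'+\sum_{V\in J}V\Bigr), \]
where $J$ runs over the $(g-1)$-element sets of Weierstrass points other than $W$ and $W'$. De Jong \cite[Remark 7.2]{dJ1} guessed that $G'(W,W')^g/\Theta(W,W')$ depends only on $X$, and gave its value for $g=2$.

\begin{proposition}
Let $p=\binom{2g-2}{g-1}$. Then $A=G'(W,W')^p/\Theta(W,W')$ depends only on $X$. For every $g\ge3$ there is an $X$ for which this fails with the exponent $g$ in place of $p$.
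\end{proposition}

\begin{proof}
Let $W'=W_k$. Since $2W\sim2W'$, the number $\Theta(W,W')$ is the product of $\theta_I$ over the $n$ sets $I$ containing $k$. Put $q=\binom{2g-2}{g-2}=p(g-1)/g$. A pair of indices containing $k$ is separated by $\binom{2g-1}{g-1}=p+q$ of these sets, and any other pair by $2q$ of them. By \eqref{theta} and \eqref{b},
\[ \Theta(W,W')=C^n\bigl(D^q\,|f'(a_k)|^{p-q}\bigr)^{-1/4}=C^n(2\beta)^{(g-1)p}\,b_k^{\,p}. \]
So $A=C^{-n}(2\beta)^{-(g-1)p}S^{-p/g^3}$. This depends only on $X$, because $\beta=d\,S^{(2g+1)/g^3}$ by (a) and $C=\beta^w/S$ by \eqref{S}.

If $g\ge3$ then $p>g$. If the statement also held with exponent $g$, then $b_k$, and hence $|f'(a_k)|$, would be independent of $k$. The latter property is unaffected by rescaling $x$. It fails for $f=x(x-1)\cdots(x-2g)$, where $|f'(0)|=(2g)!$ and $|f'(1)|=(2g-1)!$.
\end{proof}

For $g=2$ we have $p=2$ and $A=\frac14(C^5\beta^3)^{-3/4}=2^{1/4}\|\varphi_2\|^{-3/64}$, which is the value given in \cite{dJ1}.

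\end{document}
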